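\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]

\begin{document}
\title[Differences of powers]{Differences of powers and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Kalton, Montgomery-Smith, Oleszkiewicz and Tomilov proved that
$\liminf_n n\|T^{n+1}-T^n\|\ge 1/e$ whenever $\sigma(T)=\{1\}$ and $T\ne I$,
and that every operator with $\limsup_n n\|T^{n+1}-T^n\|<1/e$ is power
bounded. We prove each of these results, in its full form, in a few lines from
the triangle inequality. No inverse function, functional calculus or spectral
projection is needed. We also show that a single operator on Hilbert space
witnesses the sharpness of both.
\end{abstract}

\maketitle

\section{Introduction}

The differences $T^{n+1}-T^n$ of the powers of a Banach space operator cannot
decay much faster than $1/n$, except for trivial reasons. Esterle
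\cite{esterle} found that $\liminf_n n\|T^{n+1}-T^n\|\ge 1/96$ if
$\sigma(T)=\{1\}$ and $T\neq I$, and Berkani \cite{berkani} raised the
constant to $1/12$. The definitive result is due to Kalton, Montgomery-Smith,
Oleszkiewicz and Tomilov \cite[Theorems 2.2 and 3.1]{kmot}.

\begin{thm}\label{main}
Let $T$ be a bounded operator on a Banach space $X$.
\begin{enumerate}
\item Suppose that $\sigma(T)=\{1\}$. If
$\|T^{n+1}-T^n\|\le n^n/(n+1)^{n+1}$ for some $n\ge1$, then
$\|T-I\|\le 1/(n+1)$. Consequently $T=I$ if
$\liminf_n n\|T^{n+1}-T^n\|<1/e$.
\item Suppose that $\limsup_n n\|T^{n+1}-T^n\|<1/e$. Then $T^n$ converges in
norm to a projection, and $X=X_1\oplus X_2$, where $X_1$ and $X_2$ are closed
and $T$-invariant, $T|_{X_1}=I$, and $T|_{X_2}$ has spectral radius less
than $1$.
\end{enumerate}
\end{thm}

They also showed that $1/e$ is optimal in both parts. The lower bound $1/e$ was
obtained independently by Malinen, Nevanlinna, Turunen and Yuan \cite{mnty}.
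Chalendar, Esterle and Partington \cite{cep} later derived very general
estimates of this kind for semigroups from maximum principles for analytic
functions. See \cite{batty-seifert} for a survey.

The proof of (1) in \cite{kmot} is akin to an argument of Bonsall and Crabb
\cite{bonsall-crabb}. One inverts $z(1+z/n)^n$ near the origin, finds the signs
of the Taylor coefficients of the inverse by Lagrange's formula, determines the
radius of convergence and the sum at the boundary, and transfers the result to
$T$ by the Riesz--Dunford calculus. Part (2) is then reduced to (1) by a
spectral estimate \cite[Theorem 4.5.1]{nevanlinna} and a Riesz projection.

Here we replace all of these steps by the identity
\begin{equation}\label{pascal}
A^kT^n=A^kT^{n+1}+A^{k+1}T^n,\qquad\text{where } A=I-T.
\tag{$*$}
\end{equation}
Taking a weighted maximum over $k$ proves (1). Summing over $n$ proves (2),
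with an explicit rate. These arguments are Theorems~\ref{lower} and~\ref{rate},
and each can be read without anything else in the paper.

Each is followed by an example showing that the constant is sharp. The second
example has spectrum $\{1\}$. It therefore gives a negative answer to the
question, left open in \cite{kmot}, whether $\sigma(T)=\{1\}$ and
$\sup_n n\|T^{n+1}-T^n\|<\infty$ imply power boundedness. We do not know of an
earlier answer. A final short section applies the first argument to other
functions of an operator.

Spaces are complex and operators are bounded throughout. We write
$r(A)=\lim_k\|A^k\|^{1/k}$ for the spectral radius of $A$.

\section{Esterle's Inequality}

The weights $s^{-k}$ in the next proof are those of the classical renorming
that brings the norm of an operator close to its spectral radius (see Rota and
Strang \cite{rota-strang}). The choice of a last maximal term is familiar from
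Wiman--Valiron theory.

\begin{thm}\label{lower}
Suppose that $\sigma(T)=\{1\}$, that $0<s<1$, and that $s\le\|T-I\|$. Then
\[
\|T^{n+1}-T^n\|>s(1-s)^n\qquad(n\ge1).
\]
\end{thm}

\begin{proof}
Let $A=I-T$ and
\[
M_n=\max_{k\ge1}\,s^{-k}\|A^kT^n\|\qquad(n\ge0).
\]
The maximum exists because $r(A)=0$, so that the terms tend to $0$ as
$k\to\infty$. Taking norms in \eqref{pascal} gives
\[
M_n\le M_{n+1}+sM_n.
\]
For $n=0$ this is strict, since the largest $k$ at which $M_0$ is attained has
$s^{-k}\|A^{k+1}\|<sM_0$. Hence $M_n>(1-s)^nM_0$ for $n\ge1$.

Since $M_0\ge\|A\|/s\ge1$, we have $\|A^{k-1}\|\le M_0s^{k-1}$ for every
$k\ge1$. Writing $A^kT^n=A^{k-1}\cdot AT^n$, we conclude that
\[
(1-s)^nM_0<M_n\le s^{-1}M_0\|AT^n\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The first assertion is the contrapositive of the case $s=1/(n+1)$; we even get
$\|T-I\|<1/(n+1)$. If the lower limit is less than $1/e$, this applies to
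infinitely many $n$, because $(n/(n+1))^{n+1}\to1/e$. So $T=I$.
\end{proof}

We turn to sharpness. The example in \cite[Theorem 2.3]{kmot}, which develops
those of Lyubich \cite{lyubich}, is built from fractional integrals and has a
symbol that decays like the reciprocal of a logarithm. We use such a function
directly; for other functions of the Volterra operator in this setting, see
L\'eka \cite{leka}. We need von Neumann's inequality \cite{von-neumann}: if $S$
is a contraction on a Hilbert space, then the map $p\mapsto p(S)$ on
polynomials extends to a homomorphism on the disk algebra with
$\|f(S)\|\le\max_{|z|\le1}|f(z)|$.

\begin{thm}\label{example1}
There is a contraction $D$ on $H=L_2([0,1])$ such that $\sigma(D)=\{1\}$, the
range of $I-D$ is dense, and $n\|D^{n+1}-D^n\|\to1/e$.
\end{thm}

\begin{proof}
The Volterra operator $Vu(x)=\int_0^xu(y)\,dy$ is quasi-nilpotent, has dense
range, and satisfies
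$\operatorname{Re}\langle Vu,u\rangle=\frac12|\int_0^1u|^2\ge0$. So
$S=(I+V)^{-1}$ is a contraction, and $I-S=VS$ is quasi-nilpotent with dense
range. For $|z|\le1$, $z\neq1$, put $w=2-\log(1-z)$, so that
$\operatorname{Re}w>1$ and $|\operatorname{Im}w|\le\pi/2$. The functions
$h=1/w$ and $g=(1-z)w$, given the value $0$ at $z=1$, belong to the disk
algebra. Let $B=h(S)$ and $D=I-B$.

Since $I-S=Bg(S)$, the range of $B$ is dense. For every polynomial $p$ with
$p(1)=0$, the operator $p(S)$ is quasi-nilpotent and commutes with $B$, so
$r(B)\le\|h-p\|_\infty$. Thus $r(B)=0$. Also $\rho=|1-h|=|w-1|/|w|$ is less
than $1$ for $z\ne1$, so $\|D\|\le1$.

Now $n\|BD^n\|\le\max_{|z|\le1}n|h|\rho^n$. Outside any neighborhood of $1$ we
have $n|h|\rho^n\to0$ uniformly. Moreover, since $\rho^n\le e^{-n(1-\rho)}$,
\[
n|h|\rho^n=\frac{n(1-\rho)\rho^n}{|w|-|w-1|}\le\frac{1/e}{|w|-|w-1|}.
\]
The denominator tends to $1$ as $z\to1$, because
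$\operatorname{Re}w\to\infty$ while $\operatorname{Im}w$ stays bounded. Hence
$\limsup_n n\|BD^n\|\le1/e$. The lower limit is at least $1/e$ by
Theorem~\ref{main}(1).
\end{proof}

\section{Convergence of Powers}

Estimating higher derivatives of a semigroup by powers of the first derivative
goes back to Hille \cite{hille}. In \cite[Theorem 3.2]{kmot} the continuous
time analogue of Theorem~\ref{main}(2) is proved by integrating such estimates
and iterating the outcome, and it is remarked that a discrete version is
possible but may be complicated. The next proof uses the same idea. Taking the
order of the difference proportional to the exponent removes the iteration, and
the weights $(n+1)\cdots(n+k)$ make all the sums telescope.

\begin{thm}\label{rate}
Let $N$ be a positive integer, and suppose that $\|T^{n+1}-T^n\|\le c/(n+1)$
for all $n\ge N$. Then
\[
\|T^{m+1}-T^m\|\le(ce)^{\lfloor m/N\rfloor}\qquad(m\ge N).
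\]
\end{thm}

\begin{proof}
Fix $m\ge N$. Let $A=I-T$, $K=\lfloor m/N\rfloor$, and
\[
C_k=\sup_{n\ge m}\,(n+1)\cdots(n+k)\,\|A^kT^n\|\qquad(1\le k\le K).
\]
Any $n\ge m$ is the sum of the $k$ nearly equal integers
$n_i=\lfloor(n+i-1)/k\rfloor$, $1\le i\le k$, which satisfy $n_i\ge N$ and
$n_i+1\ge(n+i)/k$. Since $A^kT^n=\prod_iAT^{n_i}$, we get $C_k\le(ck)^k$.

In particular $A^kT^n\to0$ as $n\to\infty$. So for $k<K$ and $n\ge m$, summing
\eqref{pascal} gives $A^kT^n=\sum_{j\ge n}A^{k+1}T^j$, whence
\[
\|A^kT^n\|\le\sum_{j\ge n}\frac{C_{k+1}}{(j+1)\cdots(j+k+1)}
=\frac{C_{k+1}}{k\,(n+1)\cdots(n+k)}.
\]
Thus $C_k\le C_{k+1}/k$, and as $K^K/K!\le e^K$,
\[
(m+1)\|AT^m\|\le C_1\le\frac{(cK)^K}{(K-1)!}\le K(ce)^K\le(m+1)(ce)^K.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Theorem~\ref{rate} applies with some $c<1/e$. So
$\sum_m\|T^{m+1}-T^m\|<\infty$, and $T^n$ has a norm limit $P$, which satisfies
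$TP=PT=P=P^2$. On $X_1=PX$ we have $T=I$. On $X_2=\ker P$ we have
$\|T^n|_{X_2}\|\le\|T^n-P\|\to0$, so $r(T|_{X_2})<1$.
\end{proof}

This completes the proof of Theorem~\ref{main}. That power boundedness can fail
when the upper limit equals $1/e$ is shown in \cite[Theorem 3.4]{kmot}, on a
renorming of an arbitrary infinite-dimensional space, by means of conditional
bases. The following example instead acts on Hilbert space and has one-point
spectrum. It combines a gliding hump with a triangular operator matrix, a
common source of examples in ergodic theory (compare \cite{tomilov-zemanek}).

\begin{thm}\label{example2}
There is an operator $T$ on a Hilbert space such that $\sigma(T)=\{1\}$ and
$n\|T^{n+1}-T^n\|\to1/e$, but $\|T^n\|\to\infty$.
\end{thm}

\begin{proof}
Take $D=I-B$ from Theorem~\ref{example1}, and let $C=\sup_nn\|BD^n\|$. For
every $x\in H$ we have $D^nx\to0$, since this holds on the dense range of $B$
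and $\|D\|\le1$. Hence also
$n\|BD^nx\|\le2C\|D^{\lfloor n/2\rfloor}x\|\to0$.

We choose unit vectors $x_k$ and integers $1=n_0<n_1<\cdots$ such that
\[
\phi_k(n):=n\|BD^nx_k\|\le2^{-k}\qquad\text{unless }n_{k-1}<n\le n_k.
\]
Given $n_{k-1}$, first pick $x_k$ with $n_{k-1}\|Bx_k\|\le2^{-k}$, which is
possible because a quasi-nilpotent operator is not bounded below. Then take
$n_k$ large enough. For each $n$ we now have $\sum_k\phi_k(n)^2\le C^2+1$,
while $\phi_k(n)\to0$ for each fixed $k$. It follows that
\[
\epsilon_n:=\Bigl(\sum_{k\ge1}\frac{\phi_k(n)^2}{k}\Bigr)^{1/2}\to0.
\]

On $\mathbb C\oplus\ell_2(H)$ define
$T(a,(y_k))=(a,(Dy_k+ak^{-1/2}Bx_k))$, which is bounded since
$\|Bx_k\|\le2^{-k}$. The operator $I-T$ maps into $\ell_2(H)$ and acts there as
$B$ in each coordinate. So $\|(I-T)^{n+1}\|\le\|B^n\|\,\|I-T\|$, and
$\sigma(T)=\{1\}$. By induction,
\[
T^n(a,(y_k))=\bigl(a,(D^ny_k+ak^{-1/2}(x_k-D^nx_k))\bigr).
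\]
Therefore $n\|BD^n\|\le n\|T^{n+1}-T^n\|\le n\|BD^n\|+\epsilon_n$, and both
bounds tend to $1/e$. Finally
$\|T^n(1,0)\|^2\ge\sum_k\|x_k-D^nx_k\|^2/k$, which tends to infinity by Fatou's
lemma.
\end{proof}

\section{Other functions}

The argument of Theorem~\ref{lower} is not tied to $z(1-z)^n$. To bound
$\|f(A)\|$ from below it needs only the Taylor series of $z/f(z)$, in place of
that of the inverse function used in \cite[Section 4]{kmot}.

\begin{thm}\label{general}
Suppose that $r(A)<s\le\|A\|$ and $A=Bg(A)$, where $g(z)=\sum_{j\ge0}g_jz^j$
and $G=\sum_{j\ge0}|g_j|s^j<\infty$. Then $s\le G\|B\|$, and the inequality is
strict if $g_j\neq0$ for some $j\ge2$.
\end{thm}

\begin{proof}
Let $k$ be the largest index at which $M=\max_{k\ge0}s^{-k}\|A^k\|$ is
attained. Then $k\ge1$, since $s\le\|A\|$, and
\[
Ms^k=\|A^k\|\le\|B\|\sum_{j\ge0}|g_j|\,\|A^{k-1+j}\|\le Ms^{k-1}G\|B\|.
\]
For strictness, note that $B\ne0$ and that $\|A^{k-1+j}\|<Ms^{k-1+j}$ when
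$j\ge2$.
\end{proof}

Taking $g(z)=e^{-tz}$ and $s=1/t$, we see that a quasi-nilpotent $A$ with
$\|Ae^{tA}\|\le1/(et)$ has $\|A\|<1/t$. This gives \cite[Theorem 2.1]{kmot}.

The function $g(z)=z/\sin z=\prod_{m\ge1}(1-z^2/(\pi m)^2)^{-1}$ has
nonnegative coefficients, so $G=\pi/2$ when $s=\pi/2$. Thus
$r(A)<\pi/2\le\|A\|$ forces $\|\sin A\|>1$. By scaling, $r(A)=\|A\|$ whenever
$\|\sin tA\|\le1$ for all $t>0$. For hermitian $A$ this is the case of
Sinclair's theorem \cite{sinclair} treated in \cite{bonsall-crabb}.

\end{document}
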